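\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand*\rup{\mathbb{R}^2_+}
\newcommand*\re{\mathbb{R}}

\title[An isoperimetric inequality with two monomial weights]{A short proof of an isoperimetric inequality\\ with two monomial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Alvino, Brock, Chiacchio, Mercaldo and Posteraro. For $0\le\alpha<\beta+1$ and $\beta\le2\alpha$, it describes a subset of the half plane $\{y>0\}$ of least perimeter, measured with the weight $y^\alpha$, among all sets of given area, measured with the weight $y^\beta$. We combine an elementary estimate on vertical lines with the Cauchy--Schwarz inequality. The argument applies directly to all measurable sets and to the whole range of parameters. It also shows that the minimizer is unique up to dilations and horizontal translations.
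\end{abstract}
\maketitle

\section{Introduction}

Isoperimetric problems with weights have been investigated from many points of view. If volume and perimeter carry one and the same monomial weight with nonnegative exponents, then suitable parts of balls are optimal, see \cite{MadSalsa}, \cite{BCM}, \cite{CR}, \cite{CRS}. For two {\sl different} weights fewer explicit solutions are available, and they need not be round. For results in this setting we refer to \cite{MM}, \cite{ABCMP2}, \cite{ABCMP}, \cite{AF}, \cite{AFR}.

This note is concerned with the following question in $\rup:=\{(x,y)\in\re^2:\,y>0\}$:
\medskip

{\sl Which sets $\Omega\subset\rup$ of prescribed area $A_\beta(\Omega)=\iint_\Omega y^\beta\,dxdy$ have the smallest perimeter $P_\alpha(\Omega)=\int_{\partial\Omega\cap\rup}y^\alpha\,ds$\,?}
\medskip

\noindent By homogeneity, one has to determine
$$
{\bf (P)}\qquad \mu(\alpha,\beta):=\inf\left\{\frac{P_\alpha(\Omega)}{[A_\beta(\Omega)]^{\theta}}:\ 0<A_\beta(\Omega)<+\infty\right\},\qquad \theta:=\frac{\alpha+1}{\beta+2}.
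$$
All measurable sets are admitted, with the perimeter defined in \eqref{defP} below. The answer was found by Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite[Theorem 1.1]{ABCMP}, and we reprove it in Section 2.

\begin{theorem}\label{main}
Let
\begin{equation}\label{cond}
0\le\alpha<\beta+1,\qquad \beta\le2\alpha,
\end{equation}
and put $\gamma:=\beta+1-\alpha$. The infimum in {\bf (P)} is attained by the set
\begin{equation}\label{star}
\Omega^\star:=\{(x,y):\,|x|<f(y),\ 0<y<1\},\qquad f(y):=\int_y^1\frac{t^\gamma}{\sqrt{1-t^{2\gamma}}}\,dt .
\end{equation}
In terms of the Beta function $B$, its value is
\begin{equation}\label{mu}
\mu(\alpha,\beta)=\gamma^{\frac{\alpha+1}{\beta+2}-1}
\left[\frac{(\beta+1)(\beta+2)}{\alpha+1}\right]^{\frac{\alpha+1}{\beta+2}}
\left[B\left(\frac{\alpha+1}{2\gamma},\frac12\right)\right]^{\frac{\gamma}{\beta+2}} .
\end{equation}
For $\beta=2\alpha$ this reduces to $\mu(\alpha,2\alpha)=\sqrt{2\pi(2\alpha+1)/(\alpha+1)}$.
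\end{theorem}

\begin{remark}\rm
{\bf (a)} The curve $\partial\Omega^\star\cap\rup$ is smooth and concave, being the graph of the solution of $u''=-\gamma u^{-2\gamma-1}$, $u(0)=1$, $u'(0)=0$. So it makes no difference if only smooth sets compete in {\bf (P)}.

\noindent{\bf (b)} The case $\alpha=\beta$, where $\Omega^\star$ is a half disc, goes back to Maderna and Salsa \cite{MadSalsa}. The case $\alpha=0$ corresponds, after a change of variables, to the isoperimetric problem in the Grushin plane, solved by Monti and Morbidelli \cite{MM}.
\end{remark}

The only proof of the full theorem known to us is the original one. It uses Steiner symmetrization and a compactness argument to produce a minimizer, and then analyses the Euler equations. A delicate comparison of curvatures rules out minimizers which do not touch the $x$-axis, and the case $\beta=2\alpha$ is reached by a passage to the limit.

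We need none of these steps. Instead, we measure each vertical section of $\Omega$ with the weight $y^\alpha$ of the {\sl perimeter}, and we bound its $y^\beta$-measure by means of the inequality
\begin{equation}\label{key}
b^{\beta+1}-a^{\beta+1}<(a^\alpha+b^\alpha)\,(b^{\alpha+1}-a^{\alpha+1})^{\gamma/(\alpha+1)},\qquad(0<a<b),
\end{equation}
whose proof takes one line. This is the new ingredient. The other two are classical. One is the estimate of a perimeter in terms of sections which underlies Steiner's inequality, see \cite{CCF}, \cite[Chapter 14]{Maggi}. The other is the scheme of E.~Schmidt's proof of the planar isoperimetric inequality \cite{Schmidt}, see also \cite[Section 1-7]{doCarmo}: compare with an optimal set of the same height, apply the Cauchy--Schwarz inequality, and conclude by the inequality between the arithmetic and geometric means.

As an application of the proof, we determine all minimizers in Section 3.

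\section{The isoperimetric inequality}

From now on \eqref{cond} is in force. Thus $\beta>-1$, $0<\gamma\le\alpha+1$ and $0<\theta<1$. The {\sl weighted relative perimeter} of a measurable set $\Omega\subset\rup$ is
\begin{equation}\label{defP}
P_\alpha(\Omega):=\sup\left\{\iint_\Omega\operatorname{div}(y^\alpha{\bf w})\,dxdy:\ {\bf w}\in C^1_0(\rup,\re^2),\ |{\bf w}|\le1\right\}.
\end{equation}
It equals $\int_{\partial\Omega\cap\rup}y^\alpha\,ds$ if the boundary is locally Lipschitz in $\rup$. For $x\in\re$ we define $\Omega_x$, $v(x)$ and $h(x)\ge0$ by
\begin{equation}\label{defv}
\Omega_x:=\{y>0:\,(x,y)\in\Omega\},\qquad v(x):=\int_{\Omega_x}y^\alpha\,dy=\frac{h(x)^{\alpha+1}}{\alpha+1}.
\end{equation}
In other words, the interval $(0,h(x))$ has the same $y^\alpha$-measure as $\Omega_x$. If $u$ is a function of bounded variation on $\re$, then $Du=u'\,dx+D^su$ denotes the decomposition of its derivative into the absolutely continuous and the singular part.

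Our first lemma is of a standard type. We include its proof in the Appendix.

\begin{lemma}\label{slicing}
Let $A_\beta(\Omega)$ and $P_\alpha(\Omega)$ be finite.

\noindent{\bf (i)} For a.e.\ $x$, the section $\Omega_x$ is, up to a null set, a union of at most countably many bounded intervals $(a_j,b_j)$ with disjoint closures, and
$$
p(x):=\sum_j b_j^\alpha+\sum_{j:\,a_j>0}a_j^\alpha<+\infty .
$$
{\bf (ii)} After a change on a null set, $v$ is right-continuous, has bounded variation on $\re$ and tends to $0$ at $\pm\infty$. Moreover,
\begin{equation}\label{steiner}
P_\alpha(\Omega)\ge\int_\re\sqrt{p^2+(v')^2}\,dx+|D^sv|(\re).
\end{equation}
\end{lemma}

We always use this representative of $v$ and the corresponding one of $h$.

\begin{remark}\rm
For a polygon without vertical sides, \eqref{steiner} is just the triangle inequality. Indeed, $D^sv=0$, and away from the vertices the boundary consists of graphs $y=y_i(x)$. The vectors $y_i^\alpha\,(1,\pm y_i')$ add up to $(p,v')$, while the sum of their lengths integrates to $P_\alpha(\Omega)$.
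\end{remark}

The next lemma is the only place where the condition $\beta\le2\alpha$ is used.

\begin{lemma}\label{section}
Let $\Omega$ be as in Lemma \ref{slicing}. Then, for a.e.\ $x$,
\begin{equation}\label{oned}
(\beta+1)\int_{\Omega_x}y^\beta\,dy\le p(x)\,h(x)^\gamma ,
\end{equation}
and the inequality is strict if some $a_j$ is positive.
\end{lemma}

\noindent{\sl Proof: } Both sides of \eqref{key} are homogeneous of degree $\beta+1$, so in proving it we may take $b=1$. Since $\beta\le2\alpha$ and $\gamma\le\alpha+1$, we have for $0<a<1$
$$
1-a^{\beta+1}\le1-a^{2\alpha+1}<(1+a^\alpha)(1-a^{\alpha+1})\le(1+a^\alpha)(1-a^{\alpha+1})^{\gamma/(\alpha+1)} .
$$
(The two middle terms differ by $a^\alpha(1-a)$.) This is \eqref{key}. Now $b_j^{\alpha+1}-a_j^{\alpha+1}\le h(x)^{\alpha+1}$ by \eqref{defv}, and therefore
$$
b_j^{\beta+1}-a_j^{\beta+1}<(a_j^\alpha+b_j^\alpha)\,h(x)^\gamma\quad\mbox{if }a_j>0,\qquad\quad
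b_j^{\beta+1}\le b_j^\alpha\,h(x)^\gamma\quad\mbox{if }a_j=0 .
$$
Summation over $j$ gives the assertion. $\hfill\Box$
\bigskip

\noindent{\sl Proof of Theorem \ref{main}: } Let $0<A_\beta(\Omega)<+\infty$ and $P_\alpha(\Omega)<+\infty$. Then $0<\sup h<+\infty$ by Lemma \ref{slicing}. Since the quotient in {\bf (P)} is invariant under dilations, we may assume that $\sup h=1$.
\medskip

\noindent{\sl Step 1: An affine lower bound.} Set
$$
g(x):=\int_0^{h(x)}y^\alpha\sqrt{1-y^{2\gamma}}\,dy,\qquad J:=\int_0^1y^\alpha\sqrt{1-y^{2\gamma}}\,dy .
$$
Then $g=G\circ v$, where $G$ is the $C^1$ function on $[0,1/(\alpha+1)]$ with $G(0)=0$ and
$$
G'\left(\frac{t^{\alpha+1}}{\alpha+1}\right)=\sqrt{1-t^{2\gamma}},\qquad(0\le t\le1).
$$
Hence $g'=v'\sqrt{1-h^{2\gamma}}$ a.e. Since $G$ is $1$-Lipschitz, we also have $|Dg|\le|Dv|$ as measures, and in particular $|D^sg|\le|D^sv|$. By the Cauchy--Schwarz inequality,
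\begin{equation}\label{CS}
\sqrt{p^2+(v')^2}\ge p\,h^\gamma+|v'|\sqrt{1-h^{2\gamma}}=p\,h^\gamma+|g'|\qquad\mbox{a.e.}
\end{equation}
Finally, $g$ vanishes at $\pm\infty$ and has supremum $J$, so that $|Dg|(\re)\ge2J$. Using \eqref{steiner}, \eqref{CS} and \eqref{oned}, we obtain
\begin{equation}\label{affine}
P_\alpha(\Omega)\ge\int_\re p\,h^\gamma\,dx+|Dg|(\re)\ge(\beta+1)A_\beta(\Omega)+2J .
\end{equation}

\noindent{\sl Step 2: The set $\Omega^\star$.} Write $P^\star:=P_\alpha(\Omega^\star)$, $A^\star:=A_\beta(\Omega^\star)$ and $c:=(\alpha+1)/(2\gamma)$. As in \cite{ABCMP}, the substitution $z=y^{2\gamma}$ gives
\begin{align*}
P^\star&=2\int_0^1y^\alpha\sqrt{1+(f')^2}\,dy=2\int_0^1\frac{y^\alpha\,dy}{\sqrt{1-y^{2\gamma}}}=\frac1\gamma\,B\Big(c,\frac12\Big),\\
(\beta+1)A^\star&=-2\int_0^1y^{\beta+1}f'\,dy=2\int_0^1\frac{y^{\alpha+2\gamma}\,dy}{\sqrt{1-y^{2\gamma}}}=\frac1\gamma\,B\Big(c+1,\frac12\Big).
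\end{align*}
Subtracting the integrals shows that $P^\star-(\beta+1)A^\star=2J$. The quotient of the two Beta values is $B(c+1,\frac12)/B(c,\frac12)=c/(c+\frac12)=\theta$. Thus
\begin{equation}\label{values}
(\beta+1)A^\star=\theta P^\star,\qquad 2J=(1-\theta)P^\star .
\end{equation}

\noindent{\sl Step 3: Conclusion.} By \eqref{affine}, \eqref{values} and the weighted inequality between the arithmetic and geometric means,
\begin{equation}\label{amgm}
P_\alpha(\Omega)\ge P^\star\left[\theta\,\frac{A_\beta(\Omega)}{A^\star}+1-\theta\right]\ge P^\star\left[\frac{A_\beta(\Omega)}{A^\star}\right]^\theta .
\end{equation}
Therefore $\Omega^\star$ is a minimizer, and
$$
\mu(\alpha,\beta)=\frac{P^\star}{(A^\star)^\theta}=\left(\frac{\beta+1}{\theta}\right)^{\theta}\left[\frac1\gamma\,B\Big(c,\frac12\Big)\right]^{1-\theta}.
$$
This is \eqref{mu}, because $1-\theta=\gamma/(\beta+2)$. If $\beta=2\alpha$, then $\gamma=\alpha+1$, $\theta=c=\frac12$ and $B(\frac12,\frac12)=\pi$, which gives the last assertion. $\hfill\Box$

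\section{An application: uniqueness}

Theorem \ref{main} does not say whether there are other minimizers. This question is settled by inspecting the cases of equality above.

\begin{theorem}\label{unique}
Assume \eqref{cond}. Every minimizer of {\bf (P)} coincides, up to a null set, with $t\Omega^\star+(x_0,0)$ for some $t>0$ and $x_0\in\re$.
\end{theorem}

\noindent{\sl Proof: } Let $\Omega$ be a minimizer, dilated so that $\sup h=1$. Then equality holds throughout \eqref{affine} and \eqref{amgm}. This has the following consequences:
\begin{itemize}
\item[\bf (a)] $A_\beta(\Omega)=A^\star$, by \eqref{amgm};
\item[\bf (b)] $\Omega=\{(x,y):\,0<y<h(x)\}$ up to a null set, and $p=h^\alpha$ a.e.\ in $\{h>0\}$, by Lemma \ref{section};
\item[\bf (c)] $h^\gamma|v'|=p\sqrt{1-h^{2\gamma}}$ a.e., by \eqref{CS};
\item[\bf (d)] $|D^sg|=|D^sv|$ and $|Dg|(\re)=2J$.
\end{itemize}
We have $G'<1$ except at the origin. So a jump of $v$ would produce a strictly smaller jump of $g$, contrary to {\bf (d)}. Hence $v$ is continuous. For each $\varepsilon>0$ there is a constant $L<1$ with $|Dg|\le L|Dv|$ on the open set $\{v>\varepsilon\}$, and so $D^sv=0$ there, again by {\bf (d)}. It follows that $h$ is continuous on $\re$ and locally absolutely continuous in $\{h>0\}$.

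Since $|Dg|(\re)=2J$ and $G$ is strictly increasing, $\{h=1\}$ is a compact interval $[x_1,x_2]$, and $h$ is monotone on either side of it. Where $0<h<1$, {\bf (b)} and {\bf (c)} give $|(f\circ h)'|=1$ a.e. Therefore $f(h(x))=\operatorname{dist}(x,[x_1,x_2])$ as long as $h(x)>0$. This means that $\Omega$ consists of the two halves of $\Omega^\star$, translated horizontally, with the rectangle $[x_1,x_2]\times(0,1)$ between them. By {\bf (a)} we must have $x_1=x_2$. $\hfill\Box$

\section{Appendix}

It remains to verify Lemma \ref{slicing}. We use two textbook facts on functions of bounded variation, see \cite[Sections 3.5 and 3.11]{AFP}. First, if $u\in BV_{loc}(\rup)$, then $u(x,\cdot)\in BV_{loc}(0,+\infty)$ for a.e.\ $x$, and
\begin{equation}\label{fubini}
\int_{\rup}\phi\,d|D_yu|=\int_\re\left(\int_{(0,+\infty)}\phi(x,\cdot)\,d|Du(x,\cdot)|\right)dx
\end{equation}
for every Borel function $\phi\ge0$. Second, if $\chi_E\in BV_{loc}(0,+\infty)$, then $E$ is, up to a null set, a locally finite union of intervals with disjoint closures, and $|D\chi_E|$ is the counting measure on their endpoints in $(0,+\infty)$.
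\medskip

\noindent{\sl Proof of Lemma \ref{slicing}: } By \eqref{defP} we have $\chi_\Omega\in BV_{loc}(\rup)$ and $y^\alpha D\chi_\Omega=(\nu_1,\nu_2)\,m$, where $m$ is a positive measure of total mass $P_\alpha(\Omega)$ and $\nu_1^2+\nu_2^2=1$.

\noindent{\bf (i)} Almost every section is a locally finite union of intervals. These are bounded, because $\int_{\Omega_x}y^\beta\,dy<+\infty$ for a.e.\ $x$ and $\beta>-1$. Formula \eqref{fubini} yields
\begin{equation}\label{projp}
\int_Ip\,dx=\int_{I\times(0,+\infty)}|\nu_2|\,dm\qquad\mbox{for every Borel set }I\subset\re .
\end{equation}
In particular, $p\in L^1(\re)$.

\noindent{\bf (ii)} Since $h\le\sup_jb_j$ and $\alpha\ge0$, we have $p\ge h^\alpha$ a.e.\ in $\{h>0\}$. As $p$ is integrable, it follows that
\begin{equation}\label{finite}
\mbox{the set $\{v>\varepsilon\}$ has finite measure for every $\varepsilon>0$.}
\end{equation}
Choose $\eta_k\in C_0^1(0,+\infty)$ with $0\le\eta_k\nearrow1$, and let $v_k(x):=\int_{\Omega_x}\eta_k(y)\,y^\alpha\,dy$. For $\varphi\in C^1_0(\re)$ we have
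\begin{equation}\label{projv}
-\int_\re v_k\,\varphi'\,dx=\int_{\rup}\varphi(x)\,\eta_k(y)\,\nu_1\,dm .
\end{equation}
Hence $|Dv_k|(\re)\le P_\alpha(\Omega)$. The essential infimum of $v_k$ is $0$ by \eqref{finite}, so that $v_k\le P_\alpha(\Omega)$ a.e. Since $v_k\nearrow v$, the function $v$ is essentially bounded, and we may let $k\to\infty$ in \eqref{projv}. We find that $Dv$ is the image of the finite measure $\nu_1m$ under the projection $(x,y)\mapsto x$. Thus $v$ has a right-continuous representative of bounded variation, whose limits at $\pm\infty$ vanish by \eqref{finite}.

Together with \eqref{projp}, this shows that the vector measure $(Dv,\,p\,dx)$ is the image of $(\nu_1,|\nu_2|)\,m$ under the same projection. Its total variation is therefore at most $m(\rup)=P_\alpha(\Omega)$, which is \eqref{steiner}. $\hfill\Box$

\begin{thebibliography}{99}

\bibitem{AF} E. Abreu, L.G. Fernandes Jr., On the existence and nonexistence of isoperimetric inequalities with different monomial weights. {\sl J. Fourier Anal. Appl.} {\bf 28} (2022), Paper No. 33.

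\bibitem{AFR} E. Abreu, L.G. Fernandes Jr., J. Ramirez, The $\varepsilon$--$\varepsilon$ property and the boundedness of isoperimetric sets with different monomial weights. {\sl ESAIM Control Optim. Calc. Var.} {\bf 29} (2023), Paper No. 28.

\bibitem{ABCMP2} A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M.R. Posteraro, The isoperimetric problem for a class of non-radial weights and applications. {\sl J. Differential Equations} {\bf 267} (2019), 6831--6871.

\bibitem{ABCMP} A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M.R. Posteraro, Some isoperimetric inequalities with respect to monomial weights. {\sl ESAIM Control Optim. Calc. Var.} {\bf 27} (2021), Paper No. S3; arXiv:1907.03659.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, {\sl Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BCM} F. Brock, F. Chiacchio, A. Mercaldo, Weighted isoperimetric inequalities in cones and applications. {\sl Nonlinear Anal.} {\bf 75} (2012), 5737--5755.

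\bibitem{CR} X. Cabr\'e, X. Ros-Oton, Sobolev and isoperimetric inequalities with monomial weights. {\sl J. Differential Equations} {\bf 255} (2013), 4312--4336.

\bibitem{CRS} X. Cabr\'e, X. Ros-Oton, J. Serra, Sharp isoperimetric inequalities via the ABP method. {\sl J. Eur. Math. Soc.} {\bf 18} (2016), 2971--2998.

\bibitem{doCarmo} M.P. do Carmo, {\sl Differential Geometry of Curves and Surfaces}. Prentice-Hall, 1976.

\bibitem{CCF} M. Chleb\'{\i}k, A. Cianchi, N. Fusco, The perimeter inequality under Steiner symmetrization: cases of equality. {\sl Ann. of Math. (2)} {\bf 162} (2005), 525--555.

\bibitem{MadSalsa} C. Maderna, S. Salsa, Sharp estimates of solutions to a certain type of singular elliptic boundary value problems in two dimensions. {\sl Applicable Anal.} {\bf 12} (1981), 307--321.

\bibitem{Maggi} F. Maggi, {\sl Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

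\bibitem{MM} R. Monti, D. Morbidelli, Isoperimetric inequality in the Grushin plane. {\sl J. Geom. Anal.} {\bf 14} (2004), 355--368.

\bibitem{Schmidt} E. Schmidt, \"Uber das isoperimetrische Problem im Raum von $n$ Dimensionen. {\sl Math. Z.} {\bf 44} (1939), 689--788.

\end{thebibliography}

\end{document}
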